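\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp unique continuation from two times]{Sharp unique continuation from two times\\ for discrete nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two bounded solutions of the Toda lattice coincide if, at two different times, their difference
decays faster than an explicit factorial rate on one half-line. The rate, including its constant, is optimal for
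every background solution. The proof uses complex time instead of integrability. It also gives the sharp rates for the
Toda, Kac--van Moerbeke, discrete nonlinear Schr\"odinger, and Schur hierarchies, and for Fermi--Pasta--Ulam--Tsingou
lattices on a large class of backgrounds. In addition, we determine which equations in the Ablowitz--Ladik hierarchy
admit unique continuation from finitely many lattice points.
\end{abstract}

\maketitle

\section{Introduction}

A unique continuation theorem for a wave equation says that a small amount of information identifies a solution.
For the Korteweg--de Vries equation, Zhang \cite{zh} showed that a nontrivial decaying solution cannot vanish on an open
set, and Escauriaza, Kenig, Ponce, and Vega \cite{ekpv} showed that two solutions agree once their difference decays fast
enough on a half-line at two times. For lattices, Kr\"uger and Teschl \cite{kt} proved that a solution of the Toda
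equation is determined by its values at one lattice point during a time interval. They also treated the Toda and
Kac--van Moerbeke hierarchies and the Ablowitz--Ladik equations of order $(p_-,p_+)$ with $p_-=p_+$, leaving
$p_-\ne p_+$ open.

Less is known if only two times are available. Teschl \cite{ttd} showed that a compactly supported perturbation of the
constant Toda solution is never compactly supported again. The strongest result we know of is due to Alvarez-Romero and
Teschl \cite{art}: a real short-range perturbation of a constant solution of the Toda hierarchy vanishes if it is
$O(n^{-2(1+\delta)n})$, $\delta>0$, as $n\to+\infty$ at two times. Their proof uses scattering theory, and they ask
\cite[Rem.~1.1]{art} whether the short-range condition can be relaxed to boundedness and whether the constant solution
can be replaced by any bounded one. For linear lattice equations with time-independent coefficients, sharp theorems were
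obtained by entire function methods in \cite{jlmp}, \cite{lm} (see also \cite{art2}). For discrete Schr\"odinger
equations with time-dependent potentials, \cite{jlmp} and \cite{fbv} give results with non-optimal rates.

The aim of this paper is to answer both questions from \cite{art} and to find the exact decay threshold. We allow
arbitrary bounded complex-valued solutions. For the $r$-th Toda equation the critical rate is $n^{-2n/(r+1)}$ times an
explicit factor. The idea is to study the decay rate as a function of complex time, where it solves an eikonal equation
and has a subharmonic logarithm. These two facts force a convexity inequality on the real axis. Convexity in time also
underlies the sharp Hardy uncertainty principle in \cite{ekpv2}, where it is obtained by real-variable methods.

We first treat the Toda lattice, then the Toda, Kac--van Moerbeke, and Ablowitz--Ladik hierarchies, and finally a family
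of non-integrable lattices. By a separate argument, which does use integrability, we also settle the case $p_-\ne p_+$
from \cite{kt}. Unlike the theorems in \cite{kt}, our two-time theorems require bounded solutions.

\section{The Toda lattice}

In Flaschka's variables the Toda lattice reads (see \cite{tjac})
\be\label{toda}
\begin{aligned}
\dot a(n,t)&=a(n,t)\big(b(n+1,t)-b(n,t)\big),\\
\dot b(n,t)&=2\big(a(n,t)^2-a(n-1,t)^2\big),\qquad n\in\Z.
\end{aligned}
\ee
Fix $t_0<t_1$. We call a solution bounded if it is bounded on $\Z\times[t_0,t_1]$. It then solves a polynomial ordinary
differential equation in $\ell^\infty\oplus\ell^\infty$. By Picard iteration in complex time it extends to a bounded
holomorphic solution on
\be\label{omega}
\Omega=\{t\in\C:\operatorname{dist}(t,[t_0,t_1])<\delta\}
\ee
for some $\delta>0$. The same applies to the other equations in this paper.

We measure the distance between two solutions by
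\be\label{defD}
D(n,t)=\frac{|a(n-1,t)^2-a_0(n-1,t)^2|+|b(n,t)-b_0(n,t)|}{\prod_{k=0}^{n-1}|a_0(k,t)|^2},\qquad n\ge1.
\ee

\begin{theorem}\label{thmToda}
Let $a_0,b_0$ and $a,b$ be bounded complex-valued solutions of \eqref{toda} with $a_0(n,t)\ne0$, and set
\[
\Lambda(t)=\limsup_{n\to+\infty}\frac{n}{\E}\,D(n,t)^{1/(2n)}.
\]
If
\be\label{cond}
\Lambda(t_0)+\Lambda(t_1)<t_1-t_0,
\ee
then $a^2=a_0^2$ and $b=b_0$ on $\Z\times[t_0,t_1]$.

Conversely, for every such $a_0,b_0$ and every $s\in[t_0,t_1]$ there is a bounded solution $a,b$ with
$\Lambda(t)=|t-s|$. Hence equality cannot be allowed in \eqref{cond}.
\end{theorem}

The proof rests on two lemmas. The first uses touching test functions, as in the theory of viscosity solutions.

\begin{lemma}\label{lemconv}
Let $\Omega\subset\C$ be open and convex. Suppose $\sigma:\Omega\to[0,\infty)$ is $1$-Lipschitz, $\log\sigma$ is
subharmonic, and
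\be\label{eik}
\max_{|t-s|\le r}\sigma(t)=\sigma(s)+r
\ee
for every closed disc in $\Omega$. Then $\sigma(x)^2-x^2$ is convex on $\Omega\cap\R$, and
$\sigma(t_0)+\sigma(t_1)\ge t_1-t_0$ for all $t_0<t_1$ in $\Omega\cap\R$.
\end{lemma}

\begin{proof}
If $\sigma(x)^2-x^2$ lies above one of its chords somewhere, the same is true of $\sigma(x)^2-\kappa x^2$ for some
$\kappa\in(0,1)$. Hence there are $p\in\Omega\cap\R$ and a real quadratic polynomial $Q$ with $Q''=2\kappa$ such that
$\sigma(x)^2\le Q(x)$ for real $x$ near $p$, with equality at $p$. Fix a small $r>0$. By \eqref{eik} and the Lipschitz
bound there is $\omega=\E^{\I\theta}$ such that
\be\label{ray}
\sigma(p+h\omega)=\sigma(p)+h,\qquad 0\le h\le r.
\ee

Suppose $\sigma(p)=0$, so that $Q(x)=\kappa(x-p)^2$. On $0<|t-p|<r$ the function $\log\sigma(t)-\log|t-p|$ is subharmonic
and nonpositive, and it vanishes at $p+r\omega/2$. The maximum principle gives $\sigma(t)=|t-p|$, contradicting
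$\sigma^2\le Q$.

Suppose $\sigma(p)>0$ and put $\psi=\sqrt Q$. For real $x$ near $p$ we have
\[
\psi(x)\ge\sigma(x)\ge\sigma(p)+r-|p+r\omega-x|,
\]
with equality at $p$. Thus $\psi'(p)=\cos\theta$. We claim that
\be\label{second}
\psi(p)\psi''(p)\ge\sin^2\theta.
\ee
If $\sin\theta=0$, this holds because the lower bound above is affine near $p$. Otherwise write $t=x+h\omega$ with
$x,h\in\R$ and set $\Psi(t)=\psi(x)+h$. Near a point $p+h\omega$ with $0<h<r$ we have $\sigma\le\Psi$, with equality at
that point by \eqref{ray}. Since $\log\sigma$ is subharmonic, $\Delta\log\Psi\ge0$ there. Using
$|\nabla x|^2=1/\sin^2\theta$ and the fact that $\Psi$ has derivative one in the direction $\omega$, we get
\[
(\psi(p)+h)\frac{\psi''(p)}{\sin^2\theta}=\Psi\Delta\Psi\ge|\nabla\Psi|^2\ge1.
\]
Letting $h\downarrow0$ proves \eqref{second}. Therefore $\kappa=\psi'(p)^2+\psi(p)\psi''(p)\ge1$, a contradiction.

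Finally, if $\sigma(t_0)+\sigma(t_1)<t_1-t_0$, choose $s\in(t_0,t_1)$ with $\sigma(t_j)<|t_j-s|$ for $j=0,1$. The convex
function $\sigma(x)^2-(x-s)^2$ would be negative at $t_0$ and $t_1$ but not at $s$, which is impossible.
\end{proof}

For $q\in\N$ and a sequence $v=(v_m)$ in $\C^d$, with the Euclidean norm, put
\be\label{type}
\tau_q(v)=\limsup_{m\to+\infty}\frac{m}{\E q}|v_m|^{q/m}
=\limsup_{\lambda\to\infty}\lambda^{-q}\log\Big(1+\sum_{m\ge0}|v_m|\lambda^m\Big).
\ee
The second equality is the classical formula for the type of an entire function with respect to the order $q$
\cite[Lect.~1]{lev}. Note that $\tau_q$ is unchanged by a shift of the index and by factors $\E^{o(m)}$. We state the
second lemma in the generality needed later.

\begin{lemma}\label{lemlin}
Let $\Omega\supset[t_0,t_1]$ be bounded, open, and convex. Let $u_m:\Omega\to\C^d$ and
$P_{m,j}:\Omega\to\C^{d\times d}$ be holomorphic and uniformly bounded, with
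\be\label{lin}
\dot u_m=\sum_{j=-q}^qP_{m,j}u_{m+j},\qquad m\in\Z.
\ee
Suppose there are zero-free holomorphic functions $\Gamma_m:\Omega\to\C$ such that
\begin{enumerate}
\item[(i)] $\Gamma_m/\Gamma_{m-1}$ and $B_{m,j}=P_{m,j}\Gamma_{m+j}/\Gamma_m$ are uniformly bounded,
\item[(ii)] $B_{m,-q}=cJ$ with a constant $c>0$ and a constant unitary matrix $J$,
\item[(iii)] each $\eta_m=\dot\Gamma_m/\Gamma_m$ is bounded, and $\sup_\Omega|\eta_m|=o(m)$ as $m\to+\infty$.
\end{enumerate}
Set $w_m=u_m/\Gamma_m$ and assume that $\sigma(t)=\tau_q(w(t))$ is finite for one $t\in\Omega$. Then $\sigma$ is
$c$-Lipschitz on $\Omega$. Unless $u\equiv0$, the function $\sigma(t)^2-c^2t^2$ is convex on $[t_0,t_1]$ and
\[
\sigma(t_0)+\sigma(t_1)\ge c\,(t_1-t_0).
\]
\end{lemma}

\begin{proof}
In terms of $w$, equation \eqref{lin} reads
\be\label{eqw}
\dot w_m=cJw_{m-q}-\eta_mw_m+\sum_{j=1-q}^qB_{m,j}w_{m+j}.
\ee
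If $w_m\equiv0$ for all $m\ge0$, then solving \eqref{eqw} for $w_{m-q}$ step by step, as in \cite{kt}, gives
$u\equiv0$. So assume that $w_m\not\equiv0$ for some $m\ge0$.

\emph{Step 1: A uniform bound.} Let $\sigma(s)<\infty$. For large $N$ put $\lambda=N^{1/q}$, $m'=\min(m,N)$, and
$y_m=\lambda^{m'}u_m/\Gamma_{m'}$. For fixed $N$ the functions $y_m$, $m\ge-q$, are uniformly bounded, and
\[
\dot y_m=-\eta_{m'}y_m+\sum_{|k-m|\le q}\lambda^{m'-k'}P_{m,k-m}\frac{\Gamma_{k'}}{\Gamma_{m'}}\,y_k .
\]
If $k\ge m$ or $k\ge N$, then $\Gamma_{k'}/\Gamma_{m'}$ is bounded by (i). In the remaining case
$P_{m,k-m}\Gamma_{k'}/\Gamma_{m'}=B_{m,k-m}\Gamma_m/\Gamma_{m'}$ is bounded by (i). Hence for $m\ge0$ all coefficients are
at most $CN$, where $C$ denotes constants independent of $N$. Moreover, $|y_m|\le C$ for $-q\le m<0$. Once $\lambda$
exceeds the bound on $\Gamma_m/\Gamma_{m-1}$, we also have
\[
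|y_m(s)|\le\lambda^m|w_m(s)|\le\E^{CN},\qquad m\ge0,
\]
by \eqref{type}. Gronwall's inequality for $1+\sup_{m\ge0}|y_m|$ along segments starting at $s$ now gives
$|y_N|\le\E^{CN}$ on $\Omega$, that is,
\be\label{apriori}
\sup_\Omega|w_N|\le(C/N)^{N/q}.
\ee

\emph{Step 2: Growth on discs.} We use Cauchy majorants. Fix any closed disc $|t-s|\le R$ in $\Omega$ and set
\[
\|f\|_r=\sum_{k\ge0}|f^{(k)}(s)|\frac{r^k}{k!},\qquad 0\le r\le R.
\]
Then $\|fg\|_r\le\|f\|_r\|g\|_r$ and $\frac{d}{dr}\|f\|_r=\|\dot f\|_r$, and by Cauchy's estimates
\be\label{cauchy}
\max_{|t-s|\le r}|f|\le\|f\|_r\le\frac{r_1}{r_1-r}\max_{|t-s|\le r_1}|f|,\qquad r<r_1.
\ee
Let $M_m(r)=\|w_m\|_r$ and $\varepsilon>0$. Since $J$ is unitary, \eqref{eqw} and (iii) give the two-sided estimate
\[
|M_m'-cM_{m-q}|\le\varepsilon mM_m+C_\varepsilon\sum_{j=1-q}^qM_{m+j},\qquad m\ge0.
\]
For large $\lambda$ put $\mu_\pm=\lambda\E^{\pm\varepsilon r}$ and $G_\pm(r)=\sum_{m\ge0}M_m(r)\mu_\pm^m$. By
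\eqref{apriori} we may differentiate termwise. The derivative of $\mu_\pm^m$ absorbs the term $\varepsilon mM_m$, and we
obtain
\begin{align*}
G_-'&\le c\mu_-^qG_-+C_\varepsilon\mu_-^{q-1}(1+G_-),\\
G_+'&\ge c\mu_+^qG_+-C_\varepsilon\mu_+^{q-1}(1+G_+).
\end{align*}
The first inequality yields $(\log(1+G_-))'\le c\lambda^q+O(\lambda^{q-1})$. If $w_m(s)\ne0$ for some $m\ge0$, then
$G_+\ge|w_m(s)|>0$, and the second yields $(\log G_+)'\ge c\lambda^q-O(\lambda^{q-1})$. Integrate over $[0,r]$, divide by
$\lambda^q$, and take the upper limit as $\lambda\to\infty$. By \eqref{type} we find, respectively,
\[
\E^{-q\varepsilon r}\tau_q(M(r))\le\sigma(s)+cr,\qquad \E^{q\varepsilon r}\tau_q(M(r))\ge\sigma(s)+cr.
\]
Letting $\varepsilon\downarrow0$ gives
\be\label{growth}
\tau_q(M(r))\le\sigma(s)+cr,
\ee
with equality for all $s$ outside a discrete subset of $\Omega$.

\emph{Step 3: Conclusion.} By \eqref{cauchy} and \eqref{growth} we have $\sigma(t)\le\sigma(s)+cr$ for $|t-s|\le r$. So
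$\sigma$ is $c$-Lipschitz. The functions $v_m=\frac{m}{\E q}|w_m|^{q/m}$ are subharmonic, have subharmonic logarithms, and
are uniformly bounded by \eqref{apriori}. Since $\sigma=\limsup v_m$ is continuous, Fatou's lemma shows that
$\log\sigma$ is subharmonic.

Hartogs' lemma \cite[Thm.~1.6.13]{hor} states that for such a sequence a bound $\limsup v_m\le A$ on an open set implies
$v_m\le A+o(1)$ uniformly on compact subsets. Together with \eqref{cauchy} it gives
$\tau_q(M(r))\le\max_{|t-s|\le r_2}\sigma(t)$ for $r_2$ slightly larger than $r$. Letting $r_2\downarrow r$ and using
equality in \eqref{growth}, we get
\[
\max_{|t-s|\le r}\sigma(t)=\sigma(s)+cr
\]
for $s$ outside a discrete set, and then for all $s$ by continuity. Now apply Lemma~\ref{lemconv} to $\sigma/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmToda}]
Extend both solutions to the set \eqref{omega}. By the first equation in \eqref{toda}, $a_0(n,t)$ has no zeros there.
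The differences $u_{2n}=b(n)-b_0(n)$ and $u_{2n+1}=a(n)^2-a_0(n)^2$ satisfy
\begin{align*}
\dot u_{2n}&=-2u_{2n-1}+2u_{2n+1},\\
\dot u_{2n+1}&=-2a_0(n)^2u_{2n}+2\big(b_0(n+1)-b(n)\big)u_{2n+1}+2a(n)^2u_{2n+2}.
\end{align*}
Define
\be\label{gamma}
\Gamma_0=1,\qquad\Gamma_{2n}=\Gamma_{2n-1},\qquad\Gamma_{2n+1}=a_0(n)^2\Gamma_{2n},\qquad n\in\Z.
\ee
Then $\eta_{2n-1}=\eta_{2n}=2(b_0(n)-b_0(0))$ is uniformly bounded. Thus (i)--(iii) hold with $q=1$, $c=2$, and $J=-1$.
Since $D(n)=|w_{2n-1}|+|w_{2n}|$, we have $\sigma=2\Lambda$, and the first claim follows from Lemma~\ref{lemlin}.

For the converse, change the data of $a_0,b_0$ at time $s$ by a small nonzero amount in the single entry $a_0(0,s)$.
By continuous dependence in $\ell^\infty\oplus\ell^\infty$, the resulting solution exists and is bounded on $[t_0,t_1]$.
We have $\Lambda(s)=0$, so the Lipschitz bound gives $\Lambda(t)\le|t-s|$. The first claim, applied between $s$ and $t$,
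excludes strict inequality.
\end{proof}

The assumption $a_0\ne0$ cannot be dropped, since a zero of $a_0$ splits the lattice into independent halves. The
substitution $a(n,t)\mapsto a(-n-1,-t)$, $b(n,t)\mapsto b(-n,-t)$ gives the corresponding theorem for $n\to-\infty$.

Since $\eta_m$ is uniformly bounded, the denominator in \eqref{defD} may be evaluated at $t_0$ without changing
$\Lambda$. This gives the following explicit criteria.

\begin{corollary}\label{cor}
Let $a_0\ne0,b_0$ and $a,b$ be bounded complex-valued solutions of \eqref{toda}. Each of the following conditions implies
$a^2=a_0^2$ and $b=b_0$ on $\Z\times[t_0,t_1]$.
\begin{enumerate}
\item[(a)] The solutions agree for all large $n$ at $t=t_0$ and at $t=t_1$.
\item[(b)] There are $A>0$ and $0<\theta<1$ such that, for all large $n$ and $j=0,1$, we have $|a_0(n,t_0)|\ge A$ and
\[
|a(n,t_j)^2-a_0(n,t_j)^2|+|b(n,t_j)-b_0(n,t_j)|\le\Big(\frac{\theta\E A(t_1-t_0)}{2n}\Big)^{2n}.
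\]
\end{enumerate}
\end{corollary}

Part (b) contains \cite[Thm.~1.1]{art}. Part (a) contains \cite[Thm.~2.1]{kt} for bounded solutions. Indeed, if two
solutions agree at $n_0$ during a time interval, then replacing $a,b$ by $a_0,b_0$ for $n>n_0$ gives another solution on
that interval. By (a) the solutions agree for $n<n_0$, and reflection handles $n>n_0$.

\section{The Toda and Kac--van Moerbeke hierarchies}

We now determine the threshold for the higher Toda equations, using the formulas from \cite{tjac}, \cite{kt}. Let
$H$ be the Jacobi operator
\[
(Hf)(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n).
\]
Given an integer $r\ge0$ and constants $c_0=1,c_1,\dots,c_r$, put $q=r+1$ and
\[
g(n)=\sum_{\ell=1}^qc_{q-\ell}\spr{\delta_n}{H^\ell\delta_n},\qquad
h(n)=2a(n)\sum_{\ell=1}^qc_{q-\ell}\spr{\delta_{n+1}}{H^\ell\delta_n}.
\]
The $r$-th equation $\mathrm{TL}_r$ of the hierarchy is
\be\label{tlr}
\dot a(n)=a(n)\big(g(n+1)-g(n)\big),\qquad\dot b(n)=h(n)-h(n-1).
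\ee

\begin{theorem}\label{thmTL}
Both assertions of Theorem~\ref{thmToda} hold for $\mathrm{TL}_r$ with
\[
\Lambda(t)=\limsup_{n\to+\infty}\frac{n}{\E(r+1)}\,D(n,t)^{(r+1)/(2n)}.
\]
\end{theorem}

\begin{proof}
Interlace the variables by setting
\begin{align*}
x_{2n}&=b(n),& \gamma_{2n}&=1,& X_{2n}&=g(n),\\
x_{2n+1}&=a(n)^2,& \gamma_{2n+1}&=x_{2n+1},& X_{2n+1}&=h(n)/2.
\end{align*}
Then \eqref{tlr} gives
\[
\dot x_m=F_m:=2\gamma_m(X_{m+1}-X_{m-1}).
\]

The entry $\spr{\delta_{n'}}{H^\ell\delta_n}$ is a sum over walks of length $\ell$ from $n$ to $n'$. A pause at $j$ has
weight $b(j)$, and a step across the edge $\{j,j+1\}$ has weight $a(j)$. Let $n'\in\{n,n+1\}$ and $\nu=n+n'$. Counting the
prefactor $a(n)$ in $h(n)$, every edge occurs an even number of times. So $X_\nu$ is a polynomial in the $x_k$.

A walk which produces the variable $x_k$ has length at least $|\nu-k|+1$, and exactly one such walk has this length.
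If $k\le\nu$, it crosses every edge $\{j,j+1\}$ with $k<2j+1\le\nu$. Hence $X_\nu$ depends only on the $x_k$ with
$|\nu-k|\le q-1$, and each of its monomials containing $x_k$, $k\le\nu$, is divisible by
$x_k\gamma_{k+1}\cdots\gamma_\nu$. For $k=\nu-q+1$ this product, with coefficient $c_0=1$, is the only term containing
$x_k$. Consequently:
\begin{itemize}
\item $F_m$ is a polynomial in $x_{m-q},\dots,x_{m+q}$;
\item each monomial containing $x_k$, $k<m$, is divisible by $x_k\gamma_{k+1}\cdots\gamma_m$;
\item the only term containing $x_{m-q}$ is $-2x_{m-q}\gamma_{m-q+1}\cdots\gamma_m$.
\end{itemize}

Let $x^0$, $\gamma^0$, $g^0$ belong to $a_0,b_0$, let $u=x-x^0$, and define $\Gamma_m$ by \eqref{gamma}. Thus
$\Gamma_m/\Gamma_{m-1}=\gamma^0_m$. Expand $F_m(x)-F_m(x^0)$ by changing one variable at a time, from left to right. This
gives \eqref{lin}, where $P_{m,j}$ is the polynomial difference quotient of $F_m$ in the variable $x_{m+j}$, with all
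variables of larger index evaluated at $x^0$. For $j<0$ it equals
$\gamma^0_{m+j+1}\cdots\gamma^0_m=\Gamma_m/\Gamma_{m+j}$ times a uniformly bounded function, and for $j=-q$ this function
is $-2$. Moreover, $\eta_{2n-1}=\eta_{2n}=2(g^0(n)-g^0(0))$ is uniformly bounded. So Lemma~\ref{lemlin} applies with
$c=2$, $J=-1$, and $\sigma=2\Lambda$. Both assertions follow as before.
\end{proof}

For $r\ge1$ this improves even the exponent in \cite[Thm.~2.1]{art}, where the rate $n^{-2(1+\delta)n}$ is assumed for
every $r$.

The Kac--van Moerbeke hierarchy is the reduction $b=0$ of the odd Toda equations \cite{mt}. The perturbation used for
sharpness respects this reduction, so both assertions carry over. For instance, $r=1$, $c_1=0$, and $\rho=2a^2$ give the
following.

\begin{corollary}
Let $\rho_0\ne0$ and $\rho$ be bounded complex-valued solutions of
\[
\dot\rho(n,t)=\rho(n,t)\big(\rho(n+1,t)-\rho(n-1,t)\big).
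\]
If
\[
\sum_{j=0}^1\limsup_{n\to+\infty}\frac n\E
\bigg(\frac{|\rho(n,t_j)-\rho_0(n,t_j)|}{\prod_{k=0}^n|\rho_0(k,t_j)|}\bigg)^{1/n}<t_1-t_0,
\]
then $\rho=\rho_0$ on $\Z\times[t_0,t_1]$. For every $\rho_0$ this fails if equality is allowed.
\end{corollary}

\section{The Ablowitz--Ladik hierarchy}

We take the definition of this hierarchy and its zero-curvature representation from \cite{ghmt2}, \cite{ghmt}. Write
$f^\pm(n)=f(n\pm1)$ and $\rho^2=1-\alpha\beta$. Starting from $\hat f_{0,+}=-\alpha^+$, $\hat g_{0,+}=\frac12$, and
$\hat h_{0,+}=\beta$, define
\begin{align*}
\hat g_{\ell+1,+}&=\sum_{k=0}^\ell\hat f_{\ell-k,+}\hat h_{k,+}-\sum_{k=1}^\ell\hat g_{\ell+1-k,+}\hat g_{k,+},\\
\hat f_{\ell+1,+}^-&=\hat f_{\ell,+}-\alpha(\hat g_{\ell+1,+}+\hat g_{\ell+1,+}^-),\\
\hat h_{\ell+1,+}&=\hat h_{\ell,+}^-+\beta(\hat g_{\ell+1,+}+\hat g_{\ell+1,+}^-).
\end{align*}
Interchanging $\alpha$ and $\beta$ in $\hat h_{\ell,+},\hat g_{\ell,+},\hat f_{\ell,+}$ gives
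$\hat f_{\ell,-},\hat g_{\ell,-},\hat h_{\ell,-}$, respectively. Choose constants $c_{\ell,\pm}$ with $c_{0,\pm}\ne0$ and
put $f_{\ell,\pm}=\sum_{k=0}^\ell c_{\ell-k,\pm}\hat f_{k,\pm}$, and likewise for $g$ and $h$. For integers $p_\pm\ge0$,
the equation $\mathrm{AL}_{(p_-,p_+)}$ is
\be\label{al}
\begin{aligned}
\dot\alpha&=\I\big(\alpha(g_{p_+,+}+g_{p_-,-}^-)-f_{p_+-1,+}+f_{p_--1,-}^-\big),\\
\dot\beta&=-\I\big(\beta(g_{p_+,+}^-+g_{p_-,-})-h_{p_--1,-}+h_{p_+-1,+}^-\big).
\end{aligned}
\ee
It is equivalent to
\be\label{zc}
\dot U=WU-UW^-,\qquad
U=\begin{pmatrix}z&\alpha\\z\beta&1\end{pmatrix},\quad
W=\I\begin{pmatrix}G&-F\\H&-K\end{pmatrix},
\ee
where $K=G+g_{p_-,-}-g_{p_+,+}$ and
\begin{align*}
F&=\sum_{\ell=1}^{p_-}f_{p_--\ell,-}z^{-\ell}+\sum_{\ell=0}^{p_+-1}f_{p_+-1-\ell,+}z^\ell,\\
G&=\sum_{\ell=1}^{p_-}g_{p_--\ell,-}z^{-\ell}+\sum_{\ell=0}^{p_+}g_{p_+-\ell,+}z^\ell,\\
H&=\sum_{\ell=0}^{p_--1}h_{p_--1-\ell,-}z^{-\ell}+\sum_{\ell=1}^{p_+}h_{p_+-\ell,+}z^\ell.
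\end{align*}
By induction, $\hat f_{\ell,+}(n)$, $\hat g_{\ell,+}(n)$, $\hat h_{\ell,+}(n)$ are polynomials in the values of
$\alpha,\beta$ at the sites in
\be\label{ranges}
[n-\ell+1,n+\ell+1],\qquad[n-\ell+1,n+\ell],\qquad[n-\ell,n+\ell],
\ee
respectively.

Our first result covers in particular the discrete nonlinear Schr\"odinger hierarchies ($c_{0,\pm}=1$,
$\beta=\pm\overline\alpha$) and the Schur hierarchy ($c_{0,\pm}=\pm\I$, $\beta=\overline\alpha$).

\begin{theorem}\label{thmAL}
Let $p_-=p_+=q\ge1$ and $|c_{0,-}|=|c_{0,+}|=c$. Let $\alpha_0,\beta_0$ and $\alpha,\beta$ be bounded solutions of
\eqref{al} with $\inf_n|\rho_0(n,t_0)|>0$, and set
\[
\sigma(t)=\limsup_{n\to+\infty}\frac{n}{\E q}
\bigg(\frac{|\alpha(n,t)-\alpha_0(n,t)|+|\beta(n,t)-\beta_0(n,t)|}{\prod_{k=1}^n|\rho_0(k,t)|^2}\bigg)^{q/n}.
\]
If $\sigma(t_0)+\sigma(t_1)<c\,(t_1-t_0)$, then the solutions coincide on $\Z\times[t_0,t_1]$. For every
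$\alpha_0,\beta_0$ this fails if equality is allowed.
\end{theorem}

\begin{proof}
Up to terms which do not involve the site $n-\ell$, the recursion and \eqref{ranges} give inductively
\[
\hat h_{\ell,+}(n)=\beta(n-\ell)\prod_{k=0}^{\ell-1}\rho(n-k)^2,\qquad
\hat g_{\ell+1,+}(n)=-\alpha(n+1)\hat h_{\ell,+}(n).
\]
Using also the versions with $\alpha$ and $\beta$ interchanged, we can write \eqref{al} as
\[
\frac{d}{dt}\begin{pmatrix}\alpha(n)\\\beta(n)\end{pmatrix}
=c\prod_{k=0}^{q-1}\rho(n-k)^2\;J\begin{pmatrix}\alpha(n-q)\\\beta(n-q)\end{pmatrix}+R(n).
\]
Here $J=c^{-1}\operatorname{diag}(\I c_{0,-},-\I c_{0,+})$ is unitary, and $R(n)$ is polynomial in the values at the sites
$n-q+1,\dots,n+q$. Hence the difference $u_n\in\C^2$ of the two solutions satisfies \eqref{lin} with
$P_{n,-q}=cJ\,\Gamma_n/\Gamma_{n-q}$, where $\Gamma_0=1$ and $\Gamma_n=\rho_0(n)^2\Gamma_{n-1}$.

Since $\det U=z\rho^2$, equation \eqref{zc} implies
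\[
\frac{d}{dt}\rho^2=(\operatorname{tr}W-\operatorname{tr}W^-)\rho^2,\qquad\operatorname{tr}W=\I(g_{q,+}-g_{q,-}).
\]
So $\rho_0^2$ is bounded away from zero on $\Z\times\Omega$, which gives (i). Moreover, $\eta_n$ is a telescoping sum and
hence uniformly bounded. Thus Lemma~\ref{lemlin} applies. Sharpness follows from the Lipschitz bound after a small
change of the data at one site, as in Theorem~\ref{thmToda}.
\end{proof}

Next we return to observation on a time interval and remove the restriction $p_-=p_+$ from \cite[Thm.~4.2]{kt}. No
boundedness is needed here. The proof combines the standard Riccati equation for Weyl functions (cf.\ \cite{ghmt})
with a formal version of the Schur algorithm.

\begin{theorem}\label{thmALsite}
Let $p_-,p_+\ge1$ and $p=\max(p_-,p_+)$. Let $\alpha_0,\beta_0$ and $\alpha,\beta$ solve \eqref{al} on
$\Z\times(t_0,t_1)$, with $\rho_0\ne0$. If the solutions agree at $2p$ consecutive sites for all $t\in(t_0,t_1)$, then
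they agree on $\Z\times(t_0,t_1)$.
\end{theorem}

\begin{proof}
Let the sites be $n_0-p+1,\dots,n_0+p$. By \eqref{ranges}, both solutions have the same matrix $W(n_0)$.

For either solution consider the relation
\be\label{schur}
\phi(n)\big(1+z\beta(n)\phi(n-1)\big)=z\phi(n-1)+\alpha(n).
\ee
Solving for $\phi(n)$ and iterating gives a unique solution in formal power series $\phi_-(n)\in\C[[z]]$. Solving for
$\phi(n-1)$ and iterating gives a unique solution $\phi_+(n)\in z^{-1}\C[[z^{-1}]]$. Their coefficients are polynomials in
the values of $\alpha,\beta$, and
\be\label{lead}
\phi_-(n)=\alpha(n)+O(z),\qquad\phi_+(n)=-\alpha(n+1)z^{-1}+O(z^{-2}).
\ee

Let $\phi$ be one of these series. Put $\psi=(\phi,1)^\top$, $\chi=(1,-\phi)$, and
\[
E=\chi(\dot\psi-W\psi)=\dot\phi-\I\big((G+K)\phi-F-H\phi^2\big).
\]
By \eqref{schur} we have $U\psi^-=(1+z\beta\phi^-)\psi$ and $\chi U=z(1-\beta\phi)\chi^-$. Apply $\chi(\frac d{dt}-W)$ to
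the first identity and use \eqref{zc} and $\chi\psi=0$. This gives
\[
(1+z\beta\phi^-)E=z(1-\beta\phi)E^-.
\]
For $\phi_-$ it follows that $E(n)\in zE(n-1)\C[[z]]$. Since $E(n)\in z^{-p_-}\C[[z]]$ for every $n$, iteration gives
$E=0$. For $\phi_+$ we have $E(n-1)\in z^{-1}E(n)\C[[z^{-1}]]$ and $E(n)\in z^{p_+}\C[[z^{-1}]]$, so again $E=0$.

Let $\phi_0$ be the corresponding series for $\alpha_0,\beta_0$. At the site $n_0$, the difference $d=\phi-\phi_0$
therefore satisfies
\[
\dot d=\I\big(G+K-H(\phi+\phi_0)\big)d.
\]
The bracket is $c_{0,-}z^{-p_-}(1+O(z))$ for $\phi_-$ and $c_{0,+}z^{p_+}(1+O(z^{-1}))$ for $\phi_+$. Since $p_\pm\ge1$,
the first coefficient of $d$ which does not vanish identically in $t$ would produce a term on the right with no
counterpart on the left. Hence both solutions have the same series $\phi_\pm(n_0)$.

The substitution $(\alpha,\beta)(t)\mapsto(\beta,\alpha)(-t)$ transforms \eqref{al} into the equation with $p_\pm$ and
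$c_{\ell,\pm}$ replaced by $p_\mp$ and $c_{\ell,\mp}$. So the series $\tilde\phi_\pm(n_0)$, defined with $\alpha$ and
$\beta$ interchanged, agree as well.

Now suppose $\phi_-(n)$ and $\tilde\phi_-(n)$ agree for the two solutions. By \eqref{lead}, so do $\alpha(n)$ and
$\beta(n)$. Since $1-\beta(n)\phi_-(n)=\rho_0(n)^2+O(z)$ is invertible, \eqref{schur} determines $\phi_-(n-1)$, and
similarly $\tilde\phi_-(n-1)$. By induction the solutions agree for $n\le n_0$. Likewise $\phi_+(n)$ and
$\tilde\phi_+(n)$ determine $\alpha(n+1)$ and $\beta(n+1)$. They then determine $\phi_+(n+1)$ and $\tilde\phi_+(n+1)$,
because $1+z\beta(n+1)\phi_+(n)=\rho_0(n+1)^2+O(z^{-1})$. This covers $n>n_0$.
\end{proof}

The condition $p_\pm\ge1$ is necessary. If $p_-=0$ and $\alpha=0$, then \eqref{al} is a linear equation with constant
coefficients expressing $\dot\beta(n)$ through $\beta(n-p_+),\dots,\beta(n)$. It has nonzero solutions which vanish on a
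left half-line for all times. The case $p_+=0$ is symmetric.

\section{The Fermi--Pasta--Ulam--Tsingou lattice}

Finally we apply Lemma~\ref{lemlin} to the lattice
\be\label{fput}
\dot y(n)=p(n+1)-p(n),\qquad\dot p(n)=V'(y(n))-V'(y(n-1)),
\ee
which is in general not integrable. We assume that $V$ is real analytic with $V''>0$ on an open interval. A real
solution is called bounded if $p$ is bounded and $y$ stays in a compact subinterval.

\begin{theorem}
Let $y_0,p_0$ and $y,p$ be bounded real solutions of \eqref{fput}. Suppose that the mean sound speed
\be\label{speed}
v(t)=\lim_{n\to+\infty}\Big(\prod_{k=0}^{n-1}V''(y_0(k,t))\Big)^{1/(2n)}
\ee
exists for $t\in[t_0,t_1]$, and set
\[
\sigma(t)=\limsup_{n\to+\infty}\frac{2n}{\E}\big(|y(n,t)-y_0(n,t)|+|p(n,t)-p_0(n,t)|\big)^{1/(2n)}.
\]
If $\sigma(t_0)+\sigma(t_1)<\int_{t_0}^{t_1}v(t)\,dt$, then the solutions coincide on $\Z\times[t_0,t_1]$. For every such
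$y_0,p_0$ this fails if equality is allowed.
\end{theorem}

\begin{proof}
The differences $u_{2n}=p(n)-p_0(n)$ and $u_{2n+1}=y(n)-y_0(n)$ satisfy
\[
\dot u_{2n}=-k_{n-1}u_{2n-1}+k_nu_{2n+1},\qquad\dot u_{2n+1}=-u_{2n}+u_{2n+2},
\]
where $k_n=\int_0^1V''(y_0(n)+\theta u_{2n+1})\,d\theta$. For small $\delta$ in \eqref{omega}, the $k_n$ are holomorphic on
$\Omega$ with values in a fixed compact subset of the open right half-plane.

Assume that $\sigma$ is finite at one time. The linear system preserves the closed subspace of $\ell^\infty$ consisting
of sequences which tend to zero at $+\infty$. Hence $k_n-V''(y_0(n))\to0$ for every $t\in[t_0,t_1]$. By \eqref{speed}
and Vitali's theorem, $\frac1{2n}\sum_{j=0}^{n-1}\log k_j$ converges locally uniformly on $\Omega$ to a holomorphic
extension of $\log v$. Define
\[
\Gamma_0=1,\qquad\Gamma_{2n}=\frac{k_{n-1}}{v}\,\Gamma_{2n-1},\qquad\Gamma_{2n+1}=\frac1v\,\Gamma_{2n}.
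\]
Then $\log\Gamma_m=o(m)$ locally uniformly, and by Cauchy's estimates the same holds for its derivative. In particular,
$\tau_1(u/\Gamma)=\tau_1(u)=\sigma$.

Since $\operatorname{Re}v>0$ and $\Omega$ is convex, the new time $s(t)=\int_{t_0}^tv$ is injective on $\Omega$. Passing to
$s$ divides the coefficients of the system by $v$. On a small convex neighborhood of $[0,s(t_1)]$, conditions
(i)--(iii) therefore hold with $q=c=1$ and $J=-1$. Lemma~\ref{lemlin} gives the first claim. Its Lipschitz bound gives the
second after a small change of the data at one site.
\end{proof}

Condition \eqref{speed} can be checked at time $t_0$. It suffices that every finite product of shifts of $y_0(\cdot,t_0)$
and $p_0(\cdot,t_0)$ has a Ces\`aro mean at $+\infty$. Indeed, then so does every element of the closed unital subalgebra
$\mathcal A\subset\ell^\infty(\Z,\R)$ generated by these shifts. By the Weierstrass approximation theorem, $\mathcal A$ is
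stable under composition with continuous functions. So the flow preserves $\mathcal A\oplus\mathcal A$, and
$\log V''(y_0(\cdot,t))\in\mathcal A$. This covers bounded solutions whose data are asymptotically constant, periodic, or
almost periodic at $+\infty$. By Birkhoff's theorem it also covers those whose data are typical realizations of a
stationary process. We do not know the sharp threshold when the limit \eqref{speed} fails to exist.

\end{document}
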